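\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{stat}{\name}
\newcommand{\name}{}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\es}{\varnothing}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cd}{cd}
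\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\crit}{crit}

\begin{document}

\title[Dimensions of locally profinite sets]{The possible cohomological
dimensions of locally profinite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We denote by $\cd_kX$ the cohomological dimension of a locally profinite
set~$X$ over a field~$k$, and we determine all the functions $k\mapsto\cd_kX$.
For unions of at most~$\aleph_n$ compact open sets, they are exactly the maxima
of Leray numbers of simplicial complexes on $n+1$ vertices.

This settles Wiegand's question whether the projective dimension of an ideal of
a commutative regular ring is determined by the idempotents. The answer is yes
for ideals with at most~$\aleph_4$ generators, and no for ideals
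with~$\aleph_5$ generators. The counterexample contradicts a positive answer
published in 2001. The global dimension has the same threshold.

Our construction also answers a question of Aoki: the least weight of a locally
profinite set with a nonzero product of~$n$ cohomology classes of degree one
is~$\aleph_n$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

How much of the homological algebra of a commutative (von~Neumann) regular ring
is decided by its idempotents? Such a ring~$R$ is the ring of sections of a
sheaf of fields over a Boolean space~$Z$, and its ideals $I(W)$ are indexed by
the open subsets~$W$ of~$Z$. One may hope to compute the projective dimension
of~$I(W)$ from the pair $(Z,W)$, without looking at the fields. The classical
results point in that direction:
\begin{itemize}
\item The ideal $I(W)$ is projective if and only if~$W$ is a disjoint union of
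clopen subsets of~$Z$.
\item If~$W$ is a union of at most~$\aleph_n$ clopen sets, then~$I(W)$ has
projective dimension at most~$n$ (cf.~\cite{Pi2,Wi1}).
\item That bound is attained by ideals generated by~$\aleph_n$ independent
idempotents (cf.~\cite{Pi2,Os1}).
\end{itemize}

In 1969, Wiegand asked whether every ideal of~$R$ has the same projective
dimension as the corresponding ideal of the Boolean ring of idempotents
(cf.~\cite{Wi2} and the account in~\cite{Os2}). A positive answer, with no
restriction on the ideal, is the main theorem of Osofsky's paper~\cite{Os2}. We
shall see that the answer is negative, so that theorem cannot hold as stated. We
have not located the faulty step, we know of no erratum, and we use nothing
from~\cite{Os2}. Our counterexample is explicit, and its verification is
independent of Section~\ref{S:Cubes}.

The least size of a counterexample to a statement of this kind is a
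\emph{critical point}. Gillibert~\cite{Gi} points out that the critical points
met in representation problems are usually $\aleph_0$, $\aleph_1$,
or~$\aleph_2$, and he proves the bound~$\aleph_2$ for congruence lattices in a
large class of locally finite varieties. We adapt his method to Wiegand's
question, where it leads to the value~$\aleph_5$.

Two invariants are involved. For a locally profinite set~$X$ and a field~$k$, we
denote by $\cd_kX$ the supremum of all~$j$ such that $H^j(X,\mathcal F)\neq0$
for some sheaf~$\mathcal F$ of $k$-vector spaces. This is the projective
dimension of~$I(X)$ over the ring $C(Z,k)$ of locally constant functions, for
any Boolean space~$Z$ in which~$X$ is open. The \emph{Leray number}
$\lambda_k(\Gamma)$ of a finite simplicial complex~$\Gamma$ is the largest~$j$
such that the link of some face, possibly the empty one, has nonzero reduced
homology over~$k$ in degree $j-1$. Our main result says that these invariants
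depend on~$k$ in the same way.

\begin{all}{Theorem~\ref{T:Main}}
Let~$n$ be a natural number. The functions $k\mapsto\cd_kX$, where~$X$ is a
nonempty locally profinite set covered by at most~$\aleph_n$ compact open sets,
are exactly the functions $k\mapsto\max_{\Gamma\in\cT}\lambda_k(\Gamma)$,
where~$\cT$ is a nonempty set of nonvoid simplicial complexes on
$\set{0,\dots,n}$. With no bound on the size of~$X$, one obtains exactly the
suprema over nonempty sets of nonvoid finite complexes.
\end{all}

Torsion first appears in the homology of a simplicial complex when there are six
vertices. This leads to the following answer to Wiegand's question.

\begin{all}{Theorem~\ref{T:Aleph5}}
In a commutative regular ring, the projective dimension of an ideal~$I(W)$ with
at most~$\aleph_4$ generators depends only on $(Z,W)$. On the other hand, there
is a Boolean space~$Z$, with~$\aleph_5$ clopen sets, such that $C(Z,\QQ)$ has
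global dimension~$3$ while $C(Z,\FF_2)$ has global dimension~$4$. The maximal
ideals of these rings at a certain point of~$Z$ have projective dimensions~$2$
and~$3$, respectively.
\end{all}

We take two ideas from~\cite{Gi}. The first, developed by Gillibert and
Wehrung~\cite{GW}, is to condense a finite diagram into one object of
size~$\aleph_n$, from which a free set argument recovers the diagram
(Section~\ref{S:Cond}). The second is the stabilization argument of
\cite[Lemma~4.1]{Gi}: before extracting diagrams from a large object, one
shrinks the available choices until an invariant of the extracted diagrams can
no longer decrease. Here it attaches to~$X$ a single set of complexes that works
for all fields (Section~\ref{S:Cubes}).

The other ingredients are classical. Closing a set of generators under a
splitting goes back to Pierce and Osofsky~\cite{Pi2,Os1}, and the use of
iterated continuous chains to Davies~\cite{Da}. By Hochster's formula~\cite{Ho},
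Leray numbers are the projective dimensions of squarefree monomial ideals. Thus
Theorem~\ref{T:Aleph5} is an infinite counterpart of two known facts about such
ideals: their Betti numbers may depend on the field in six variables
(Reisner~\cite{Re}), but not in five (Bruns and Herzog~\cite{BH}).

In Section~\ref{S:Cup} we apply the same construction to cup products.
Aoki~\cite{Ao} finds a locally profinite set of weight~$\aleph_{2n-1}$ with a
nonzero product of~$n$ classes of degree one, and asks for a smaller example.
The question is recorded as open by Schachner~\cite[Section~6]{Sc}. We obtain
the optimal weight~$\aleph_n$ (Corollary~\ref{C:Aoki}). We also determine, in
ZFC, which cohomology groups of a punctured product of one-point
compactifications vanish (Theorem~\ref{T:Planks}), as asked in
\cite[Question~6.1]{Sc}.

\section{Basic concepts}\label{S:Basic}

A \emph{locally profinite set} is a locally compact, totally disconnected
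Hausdorff space. It is a \emph{Boolean space} if it is compact. We denote
by~$\ell(X)$ the least infinite cardinal~$\kappa$ such that~$X$ is a union of at
most~$\kappa$ compact open sets. If $\ell(X)=\aleph_0$, then~$X$ is a disjoint
union of compact open sets. Disjoint unions of Boolean spaces have no sheaf
cohomology in positive degrees.

We recall some facts from~\cite{Pi1}. Let~$R$ be a commutative regular ring. Its
spectrum~$Z$ is a Boolean space, and its idempotents~$e_O$ correspond to the
clopen sets $O\subseteq Z$. Its localizations~$R_x$, for $x\in Z$, are its
\emph{residue fields}. The \emph{stalk} of a module~$M$ at~$x$ is
$R_x\otimes_RM$, and exactness can be tested on stalks. The ideals of~$R$ are
the
\[
I(W)=\bigcup\setm{Re_O}{O\subseteq W\text{ clopen}},
\qquad\text{for $W\subseteq Z$ open}.
\]
The stalk of~$I(W)$ at~$x$ is~$R_x$ if $x\in W$, and zero otherwise. If~$W$ is a
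disjoint union of clopen sets, then~$I(W)$ is projective. For a field~$k$, the
modules over $C(Z,k)$ are the sheaves of $k$-vector spaces on~$Z$, and
$\Ext^j(I(W),-)$ is $H^j(W,-)$. Hence
\begin{equation}\label{E:cd}
\pd_{C(Z,k)}I(W)=\cd_kW.
\end{equation}

All chain complexes are concentrated in nonnegative degrees. The next two lemmas
are standard; the second one is essentially due to Auslander~\cite{Au}.

\begin{lemma}\label{L:Contr}
Let~$C$ be a complex of projective modules and let $d\ge0$. The following
statements are equivalent.
\begin{enumerate}
\item $H^j(\Hom(C,M))=0$ for every module~$M$ and every $j>d$.
\item There are linear maps $s_j\colon C_j\to C_{j+1}$, for $j\ge d$, such that
$\partial s_j+s_{j-1}\partial=\id$ for all $j>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If~(2) holds, a cocycle~$f$ of degree $j>d$ is the coboundary of $fs_{j-1}$.
Assume~(1). Taking~$M$ injective, we see that $H_j(C)=0$ for $j>d$. The
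projection $C_{d+1}\to C_{d+1}/\partial C_{d+2}$ is a cocycle, so it has the
form~$b\partial$. Lift~$b$ to~$s_d$. Then $\id-s_d\partial$ takes its values in
the boundaries, so it lifts to a map~$s_{d+1}$. For $j>d$, the map
$\id-s_j\partial$ takes its values in the cycles, so it lifts to a
map~$s_{j+1}$.
\end{proof}

We write $\pd C\le d$ if these conditions hold, and we call~$s$ a
\emph{$d$-contraction}. The relation $\pd C\le d$ is invariant under homotopy
equivalence. For a projective resolution of~$M$, it means that $\pd M\le d$. A
$d$-contraction induces one on each stalk, and on the quotient by any subcomplex
that it preserves. A complex with a $d$-contraction has no homology in
degrees~$>d$.

\begin{lemma}\label{L:Filt}
Let~$C$ be the union of a continuous well-ordered chain $(C^\alpha)$ of
subcomplexes, with $C^0=0$. If every $C^{\alpha+1}/C^\alpha$ is a complex of
projective modules with $\pd(C^{\alpha+1}/C^\alpha)\le d$, then $\pd C\le d$.
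\end{lemma}

\begin{proof}
Let~$f$ be a cocycle of degree~$>d$. We construct a cochain~$b$ with
$f=b\partial$ by induction, taking unions at limit stages. Given~$b$
on~$C^\alpha$, extend it to~$C^{\alpha+1}$, which is possible as the inclusion
splits in each degree. Then $f-b\partial$ is a cocycle on
$C^{\alpha+1}/C^\alpha$, so it equals $b'\partial$ for some~$b'$ vanishing
on~$C^\alpha$. Replace~$b$ by $b+b'$.
\end{proof}

A \emph{simplicial complex} on a finite set~$V$ is a lower subset~$\Gamma$ of
the powerset~$\Pow(V)$. We do not require the singletons to be faces, and we
distinguish the \emph{void} complex~$\es$ from the complex~$\set{\es}$. For
$\sigma\subseteq V$ we put
\[
\lk_\Gamma\sigma=\setm{S\subseteq V-\sigma}{S\cup\sigma\in\Gamma}.
\]
We denote by $C(\Gamma)$ the augmented integral chain complex of~$\Gamma$,
graded so that the face~$S$ gives a basis element~$[S]$ of degree $\card S$. For
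a complex~$C$ of abelian groups and a field~$k$, we put
$h_k(C)=\sup\setm{j}{H_j(k\otimes C)\neq0}$, where $\sup\es=-\infty$. We write
$h_k(\Gamma)$ for $h_k(C(\Gamma))$. Thus
\[
\lambda_k(\Gamma)=\max\setm{h_k(\lk_\Gamma\sigma)}{\sigma\in\Gamma},
\qquad\text{for $\Gamma$ nonvoid}.
\]
The link of a maximal face is~$\set{\es}$, and $h_k(\set{\es})=0$.

\begin{lemma}\label{L:Five}
If $\card V\le5$, then $h_k(\Gamma)$ does not depend on~$k$.
\end{lemma}

\begin{proof}
Apart from trivial cases, $\Gamma$ is a nonempty proper subcomplex of the
boundary of a $4$-simplex, which is a $3$-sphere. By Alexander duality, its
integral cohomology is free in degree~$2$ and zero in degree~$3$. It is always
free in degrees~$0$ and~$1$. The conclusion follows from the universal
coefficient theorem.
\end{proof}

\section{A condensate construction}\label{S:Cond}

The following poset of partial functions is a variant of the norm-covering used
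in \cite[Lemma~4.6]{Gi}. We regard it as a topological space.

\begin{notation}\label{N:Z}
Let~$V$ be a finite set and let $c\colon V\to\set{0,\dots,n}$. We denote
by~$Z(c)$ the set of all partial functions~$u$ on~$V$ such that
$u(v)\in\omega_{c(v)}$ for each $v\in\dom u$. Writing $u(v)=\infty$ for
$v\notin\dom u$, we identify~$Z(c)$ with the product of the one-point
compactifications of the \emph{discrete} sets~$\omega_{c(v)}$. It is a Boolean
space. The set $\up u$ of all extensions of~$u$ is clopen, and the sets
\begin{equation}\label{E:Nbhd}
\setm{y\in\up u}{y(v)\notin F\text{ for all }v\in\dom y-\dom u},
\qquad\text{for $F$ finite},
\end{equation}
form a basis of neighborhoods of~$u$. For $p\subseteq V$, the open set
\[
U_p=\setm{x\in Z(c)}{p\subseteq\dom x}
\]
is the disjoint union of all~$\up u$ with $\dom u=p$.
\end{notation}

The next lemma is a form of Kuratowski's free set theorem~\cite{Ku}.

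\begin{lemma}\label{L:Free}
Let~$\Phi$ assign a finite set to each element of~$Z(c)$. Then there is
$g\in Z(c)$, with domain~$V$, which is \emph{free for~$\Phi$}, in the sense that
\[
g(v)\notin\Phi(g\res p),\qquad
\text{for all $p\subseteq V$ and $v\in V$ such that $c(v)\notin c(p)$}.
\]
\end{lemma}

\begin{proof}
We choose $\gamma_i\in\omega_i$ for $i=n,\dots,0$, in that order. Let~$M_i$ be
the set of all $u\in Z(c)$ such that $i\notin c(\dom u)$ and
$u(v)=\gamma_{c(v)}$ for all $v\in\dom u$ with $c(v)>i$. This set is finite if
$i=0$, and it has at most~$\aleph_{i-1}$ elements otherwise. Hence we can
pick~$\gamma_i$ outside all the sets $\Phi(u)$, for $u\in M_i$. Put
$g(v)=\gamma_{c(v)}$. If $c(v)\notin c(p)$, then $g\res p\in M_{c(v)}$, so
$g(v)\notin\Phi(g\res p)$.
\end{proof}

\begin{theorem}\label{T:Real}
Let~$\Gamma$ be a nonvoid simplicial complex on $V=\set{0,\dots,n}$, and put
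\[
W_\Gamma=\setm{x\in Z(\id_V)}{V-\dom x\in\Gamma}.
\]
Then~$W_\Gamma$ is a locally profinite set, $\ell(W_\Gamma)\le\aleph_n$, and
$\cd_kW_\Gamma=\lambda_k(\Gamma)$ for every field~$k$.
\end{theorem}

\begin{proof}
Put $P=\setm{V-\sigma}{\sigma\in\Gamma}$. This is an upper subset of~$\Pow(V)$,
so $W_\Gamma=\bigcup_{p\in P}U_p$ is open, and $\ell(W_\Gamma)\le\aleph_n$. We
work over $R=C(Z(\id_V),k)$. Put
\[
F_j=\bigoplus_\xi I(U_{p_0})[\xi],\qquad
\text{where $\xi=(p_0\supsetneq\dots\supsetneq p_j)$ ranges over the chains
of~$P$}.
\]
These modules are projective. The differential is the alternating sum of the
maps deleting one term of~$\xi$; deleting~$p_0$ is allowed because
$U_{p_0}\subseteq U_{p_1}$. The stalk of~$F$ at~$x$ is the chain complex,
over~$k$, of the order complex of $\setm{p\in P}{p\subseteq\dom x}$. This poset
has a largest element if $x\in W_\Gamma$, and it is empty otherwise.
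Therefore~$F$ is a projective resolution of~$I(W_\Gamma)$.

For $q\in P$, let~$D(q)$ be the complex of free abelian groups on the chains
with $p_0=q$, whose differential deletes only terms other than~$p_0$. Up to
sign, it is the augmented chain complex of the order complex of
$\setm{p\in P}{p\subsetneq q}$. The map $p\mapsto q-p$ identifies the latter
with the barycentric subdivision of $\lk_\Gamma(V-q)$. Hence
\begin{equation}\label{E:Dq}
\lambda_k(\Gamma)=\max\setm{h_k(D(q))}{q\in P}.
\end{equation}

Filter~$F$ by the cardinality of~$p_0$. The successive quotients are direct sums
of complexes $I(U_q)\otimes D(q)$. As $k\otimes D(q)$ is homotopy equivalent to
its homology, it follows from~\eqref{E:Dq} and Lemma~\ref{L:Filt} that
$\pd F\le\lambda_k(\Gamma)$.

Conversely, let~$s$ be a $d$-contraction of~$F$. Let $u\in W_\Gamma$. Consider
the elements $s(e_{\up u}[\xi])$, for the finitely many chains~$\xi$ of
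degree~$\ge d$ that begin with $\dom u$. The component of such an element at a
chain beginning with~$q$ lies in~$I(U_q)$. Hence it vanishes outside finitely
many sets~$\up w$ with $\dom w=q$. Let~$\Phi(u)$ be the union of the ranges of
all the functions~$w$ arising in this way. Put $\Phi(u)=\es$ for
$u\notin W_\Gamma$, and let~$g$ be free for~$\Phi$.

Fix $q\in P$ and put $x=g\res q$. The stalk~$F_x$ has a basis consisting of the
chains of~$P$ below~$q$. Let~$F'_x$ be the subcomplex spanned by those that do
not contain~$q$. We claim that~$s$ preserves~$F'_x$. Let~$\xi$ be a chain of
degree~$\ge d$ beginning with $p\subsetneq q$, and put $u=g\res p$. The basis
element~$[\xi]$ of~$F_x$ is the image of $e_{\up u}[\xi]$. Suppose that a
component of $s(e_{\up u}[\xi])$, at a chain beginning with~$q$, is nonzero
at~$x$. Then~$x$ extends one of the chosen functions~$w$ with domain~$q$, so
$x=w$. Thus $g(v)\in\Phi(g\res p)$ for $v\in q-p$, a contradiction. This proves
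the claim.

Consequently, $F_x/F'_x=k\otimes D(q)$ has a $d$-contraction, so
$h_k(D(q))\le d$. We conclude by~\eqref{E:Dq} and~\eqref{E:cd}.
\end{proof}

\section{Extracting cube-indexed diagrams}\label{S:Cubes}

In this section we fix a Boolean space~$Z$, a set~$\cK$ of clopen subsets of~$Z$
with nonempty union~$W$, and $n\in\omega\cup\set{\infty}$. If~$n$ is finite, we
assume that $\card\cK\le\aleph_n$.

\begin{definition}\label{D:Cube}
A \emph{cube} is a family $\vec L=(L;L_1,\dots,L_r)$ of subsets of~$\cK$,
where~$r$ is finite, $r\le n$, and $L_i\subseteq L$ for all~$i$. It is
\emph{countable} if~$L$ is at most countable. For $S\subseteq\set{1,\dots,r}$ we
put $L_S=L\cap\bigcap_{i\in S}L_i$, and we denote by~$W_S$ the union of the
members of~$L_S$. Each $x\in Z$ determines a simplicial complex
\[
\Delta(x)=\setm{S\subseteq\set{1,\dots,r}}{x\in W_S}.
\]
We denote by~$\cA(x)$ the set of all complexes~$\Delta'$ such that~$x$ lies in
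the closure of $\setm{y\in Z}{\Delta(y)=\Delta'}$.
\end{definition}

As the sets~$W_S$ are open, every member of~$\cA(x)$ contains~$\Delta(x)$. As
there are only finitely many complexes on $\set{1,\dots,r}$, we have
$\Delta(y)\in\cA(x)$ for all~$y$ in some neighborhood of~$x$.

For complexes $\Delta\subseteq\Delta'$ on $\set{1,\dots,r}$, we define a complex
on $\set{0,\dots,r}$ by
\[
\Gamma(\Delta',\Delta)=\Delta'\cup\setm{S\cup\set0}{S\in\Delta}.
\]
It is obtained from~$\Delta'$ by attaching a cone over~$\Delta$. Cones are
acyclic, so
\begin{equation}\label{E:Cone}
h_k(\Gamma(\Delta',\Delta))=h_k\bigl(C(\Delta')/C(\Delta)\bigr).
\end{equation}

\begin{definition}\label{D:Types}
The \emph{types} of a cube are the nonvoid complexes of one of the forms
$\Gamma(\Delta(x),\es)$ and $\Gamma(\Delta',\Delta(x))$, where $x\in Z$ and
$\Delta'\in\cA(x)$.

A \emph{rule} is a map~$\Phi$ assigning an at most countable subset of~$\cK$ to
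each nonempty finite subset of~$\cK$. A set $A\subseteq\cK$ is
\emph{$\Phi$-closed} if $\Phi(F)\subseteq A$ for all nonempty finite
$F\subseteq A$. A cube is $\Phi$-closed if all its terms are. We denote
by~$\cT(\Phi)$ the set of all types of countable $\Phi$-closed cubes.
\end{definition}

The empty set and~$\cK$ are $\Phi$-closed, and so is any intersection of
$\Phi$-closed sets. The $\Phi$-closure of~$A$ has at most $\card A+\aleph_0$
elements. In particular, $\cT(\Phi)$ is nonempty.

\begin{lemma}\label{L:Links}
If $\Gamma\in\cT(\Phi)$, then the link of every face of~$\Gamma$ belongs
to~$\cT(\Phi)$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma(\Delta',\Delta)$ be a type of a countable $\Phi$-closed
cube~$\vec L$, and let $\sigma\subseteq\set{1,\dots,r}$. Define a countable
$\Phi$-closed cube $(L_\sigma;L'_1,\dots,L'_r)$ by putting
$L'_i=L_\sigma\cap L_i$ for $i\notin\sigma$, and $L'_i=\es$ for $i\in\sigma$.
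Its complex at any point~$y$ is $\lk_{\Delta(y)}\sigma$. Hence the complexes
\[
\lk_\Gamma\sigma=\Gamma(\lk_{\Delta'}\sigma,\lk_\Delta\sigma)
\quad\text{and}\quad
\lk_\Gamma(\sigma\cup\set0)=\Gamma(\lk_\Delta\sigma,\es)
\]
are types of that cube whenever they are nonvoid.
\end{proof}

The following lemma is our version of \cite[Lemma~4.1]{Gi}.

\begin{lemma}\label{L:Stab}
There is a rule~$\Phi_0$ such that $\cT(\Phi_0)\subseteq\cT(\Psi)$ for every
rule~$\Psi$.
\end{lemma}

\begin{proof}
There are only countably many complexes on finite subsets of~$\omega$. For each
such complex~$\Gamma$, choose if possible a rule~$\Phi_\Gamma$ with
$\Gamma\notin\cT(\Phi_\Gamma)$. Let~$\Phi_0$ be the pointwise union of the
chosen rules. A $\Phi_0$-closed cube is closed for each of them, so none of
those~$\Gamma$ belongs to~$\cT(\Phi_0)$.
\end{proof}

We fix such a rule~$\Phi_0$ and we put $\cT=\cT(\Phi_0)$. No ring has been
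involved so far. For the rest of this section, $R$ is any commutative regular
ring with spectrum~$Z$.

For $A\subseteq\cK$, we define a complex~$T(A)$ of projective modules by
\[
T_j(A)=\bigoplus_{\bar a\in A^{j+1}}Re_{a_0\cap\dots\cap a_j}[\bar a],
\]
the differential being the alternating sum of the maps deleting one entry. Its
stalk at~$x$ is the standard complex of all tuples from
$\setm{a\in A}{x\in a}$. Hence~$T(A)$ is a projective resolution of
$I(\bigcup A)$. To a cube~$\vec L$ we attach the complexes
\[
Q(\vec L)=T(L)\Big/\sum_{i=1}^rT(L_i)
\qquad\text{and}\qquad
Y(\vec L)=\bigoplus_{S\subseteq\set{1,\dots,r}}I(W_S)[S].
\]
The terms of~$Q(\vec L)$ are projective: they are the sums over the tuples
from~$L$ that lie in no~$L_i$. The complex~$Y(\vec L)$ is a subcomplex of
$R\otimes C(\Pow(\set{1,\dots,r}))$, and its stalk at~$x$ is
$R_x\otimes C(\Delta(x))$. If~$\vec L$ is countable, then the terms
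of~$Y(\vec L)$ are projective as well.

\begin{lemma}\label{L:QY}
If~$\vec L$ is countable, then~$Q(\vec L)$ and~$Y(\vec L)$ are homotopy
equivalent.
\end{lemma}

\begin{proof}
Consider the double complex $\bigoplus_{S,j}T_j(L_S)[S]$, whose second
differential is the simplicial boundary on~$[S]$. Taking homology in the
direction~$j$, we see that its total complex maps quasi-isomorphically
to~$Y(\vec L)$.

In the other direction, a tuple~$\bar a$ from~$L$ contributes the complex
$Re_{a_0\cap\dots\cap a_j}\otimes C(\Pow(N))$, where~$N$ is the set of all~$i$
such that~$\bar a$ lies in~$L_i$. This complex is acyclic if $N\neq\es$, and
concentrated in degree zero if $N=\es$. So the total complex also maps
quasi-isomorphically to~$Q(\vec L)$. All three complexes consist of projective
modules, so both maps are homotopy equivalences.
\end{proof}

The next lemma expresses that the dimension of a countable cube is controlled by
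its types.

\begin{lemma}\label{L:Count}
Let~$\vec L$ be a countable cube and let $d\ge0$.
\begin{enumerate}
\item If $h_k(\Gamma)\le d$ for every type~$\Gamma$ of~$\vec L$ and every
residue field~$k$ of~$R$, then $\pd Y(\vec L)\le d$.
\item If $\pd Y(\vec L)\le d$, then for every type~$\Gamma$ of~$\vec L$ there is
a residue field~$k$ of~$R$ such that $h_k(\Gamma)\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Write each~$W_S$ as the union of an increasing sequence $(K_S^t)_{t\ge1}$
of clopen sets. Put $\cP_0=\set{Z}$. For $t\ge1$ we construct a finite clopen
partition~$\cP_t$ of~$Z$, refining~$\cP_{t-1}$, and a point~$x_O$ for each
$O\in\cP_t$, such that the following statements hold:
\begin{itemize}
\item[(a)] $\Delta(y)\in\cA(x_O)$ for all $y\in O$.
\item[(b)] $O\cap K_S^t=\es$ for all $S\notin\Delta(x_O)$.
\item[(c)] $x_O$ belongs to the member of~$\cP_{t-1}$ that contains~$O$.
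\end{itemize}
Let $O'\in\cP_{t-1}$. Each $x\in O'$ has a clopen neighborhood $O\subseteq O'$
satisfying~(a) and~(b) with $x_O=x$. Cover~$O'$ by finitely many of these
neighborhoods and shrink them to make them disjoint, keeping the chosen points.
This defines~$\cP_t$. The point~$x_O$ depends on~$t$ and need not lie in~$O$.

By~(a), $O\subseteq W_S$ for all $S\in\Delta(x_O)$. So we can define
subcomplexes of~$Y(\vec L)$ by $Y^0=0$ and
\[
Y^t=\bigoplus_{O\in\cP_t}Re_O\otimes C(\Delta(x_O)),\qquad\text{for $t\ge1$}.
\]
By~(b), $Y^t$ contains $I(K_S^t)[S]$ for each~$S$, so the union of the~$Y^t$
is~$Y(\vec L)$. Let $t\ge2$, let $O\in\cP_t$, and let $O'\in\cP_{t-1}$
contain~$O$. By~(c) and~(a), $\Delta(x_O)\in\cA(x_{O'})$. It follows that
$Y^{t-1}\subseteq Y^t$. Moreover, for every $t\ge1$, the quotient $Y^t/Y^{t-1}$
is a finite direct sum of complexes
\[
Re_O\otimes\bigl(C(\Delta')/C(\Delta)\bigr),
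\qquad\text{with $\Gamma(\Delta',\Delta)$ void or a type of~$\vec L$}.
\]
By~\eqref{E:Cone} and the hypothesis, such a complex has no homology in
degrees~$>d$. A bounded complex of finitely generated projective modules over a
regular ring is homotopy equivalent to its homology, which is projective. Hence
$\pd(Y^t/Y^{t-1})\le d$, and Lemma~\ref{L:Filt} applies.

(2). Let~$s$ be a $d$-contraction of~$Y(\vec L)$, let $x\in Z$, and put
$\Delta=\Delta(x)$. Taking the stalk at~$x$, we get $h_{R_x}(\Delta)\le d$. This
settles the type $\Gamma(\Delta,\es)=\Delta$.

Now let $\Delta'\in\cA(x)$. Choose a clopen neighborhood~$O$ of~$x$ contained
in~$W_S$ for all $S\in\Delta$. Let $S\in\Delta$ with $\card S\ge d$, and let
$S'\notin\Delta$. The component of $s(e_O[S])$ at~$[S']$ lies in~$I(W_{S'})$,
and $x\notin W_{S'}$, so this component vanishes on a neighborhood of~$x$. There
are finitely many such components. Hence they all vanish at some $y\in O$ with
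$\Delta(y)=\Delta'$. The $d$-contraction induced by~$s$ on the stalk
$R_y\otimes C(\Delta')$ therefore preserves $R_y\otimes C(\Delta)$. It passes to
the quotient, so $h_{R_y}(\Gamma(\Delta',\Delta))\le d$ by~\eqref{E:Cone}.
\end{proof}

\begin{lemma}\label{L:MainTech}
With~$k$ ranging over the residue fields of~$R$, the following inequalities
hold:
\[
\sup_{\Gamma\in\cT}\,\min_kh_k(\Gamma)\ \le\ \pd_RI(W)\ \le\
\sup_{\Gamma\in\cT}\,\max_kh_k(\Gamma).
\]
\end{lemma}

\begin{proof}
Suppose that the right hand side is a finite number~$d$. As $\set{\es}\in\cT$ by
Lemma~\ref{L:Links}, we have $d\ge0$. We prove that $\pd Q(\vec L)\le d$ for
every $\Phi_0$-closed cube $\vec L=(L;L_1,\dots,L_r)$ such that either
$n=\infty$ or $\card L\le\aleph_{n-r}$. We argue by induction on
$\kappa=\card L$. The countable case follows from Lemmas~\ref{L:QY}
and~\ref{L:Count}(1).

Let~$\kappa$ be uncountable, so that $r<n$. Enumerate~$L$ in type~$\kappa$ and
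let~$M_\alpha$ be the $\Phi_0$-closure of the set of its first~$\alpha$
elements. The sets~$M_\alpha$, for $\alpha<\kappa$, form a continuous chain with
union~$L$. They have cardinality less than~$\kappa$, and $M_0=\es$. The images
of the complexes~$T(M_\alpha)$ form a continuous filtration of~$Q(\vec L)$.
Inspecting the tuples that occur, we see that its successive quotients are the
complexes
\[
Q(M_{\alpha+1};\,M_{\alpha+1}\cap L_1,\dots,M_{\alpha+1}\cap L_r,\,M_\alpha).
\]
The induction hypothesis applies to these cubes, so $\pd Q(\vec L)\le d$ by
Lemma~\ref{L:Filt}. Taking $L=\cK$ and $r=0$, we obtain $\pd T(\cK)\le d$. This
is the second inequality.

For the first one, suppose that $\pd_RI(W)=d$ is finite, and let~$s$ be a
$d$-contraction of~$T(\cK)$. The image under~$s$ of the summand indexed by a
tuple~$\bar a$ involves only finitely many tuples. Let~$\Psi(F)$ be the set of
all their entries, for~$\bar a$ ranging over the tuples from~$F$ of
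degree~$\ge d$. Then~$\Psi$ is a rule, and~$s$ preserves~$T(A)$ for every
$\Psi$-closed set~$A$. Hence $\pd Q(\vec L)\le d$ for every $\Psi$-closed
cube~$\vec L$. By Lemma~\ref{L:Stab}, every $\Gamma\in\cT$ is a type of a
countable $\Psi$-closed cube. It follows from Lemmas~\ref{L:QY}
and~\ref{L:Count}(2) that $\min_kh_k(\Gamma)\le d$.
\end{proof}

\section{Critical points}\label{S:Crit}

We now put the two constructions together.

\begin{theorem}\label{T:Main}
Let~$f$ assign an element of $\omega\cup\set{\infty}$ to each field, and let
$n<\omega$.
\begin{enumerate}
\item There is a nonempty locally profinite set~$X$ with $\ell(X)\le\aleph_n$
and $\cd_kX=f(k)$ for all~$k$ if and only if there is a nonempty set~$\cT$ of
nonvoid simplicial complexes on $\set{0,\dots,n}$ such that
$f(k)=\max_{\Gamma\in\cT}\lambda_k(\Gamma)$ for all~$k$.
\item There is a nonempty locally profinite set~$X$ with $\cd_kX=f(k)$ for
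all~$k$ if and only if there is a nonempty set~$\cT$ of nonvoid finite
simplicial complexes such that $f(k)=\sup_{\Gamma\in\cT}\lambda_k(\Gamma)$ for
all~$k$. In that case one can take $\ell(X)\le\aleph_\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given~$X$, apply Section~\ref{S:Cubes} to its one-point compactification~$Z$ and
to a cover~$\cK$ of~$X$ by at most~$\ell(X)$ compact open sets. In case~(2), use
the value $n=\infty$. The resulting set~$\cT$ does not depend on any field. All
residue fields of $C(Z,k)$ equal~$k$. So~\eqref{E:cd} and
Lemmas~\ref{L:MainTech} and~\ref{L:Links} give
\[
\cd_kX=\sup_{\Gamma\in\cT}h_k(\Gamma)=\sup_{\Gamma\in\cT}\lambda_k(\Gamma).
\]

Conversely, given~$\cT$, we may assume that it is at most countable and that
each of its members is a complex on some $\set{0,\dots,m}$, with $m=n$ in
case~(1). Let~$X$ be the disjoint union of the spaces~$W_\Gamma$, for
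$\Gamma\in\cT$. The dimension of a disjoint union is the supremum of the
dimensions, so Theorem~\ref{T:Real} gives the conclusion.
\end{proof}

In particular, $\cd_kX$ depends only on the characteristic of~$k$, and
$\cd_\QQ X\le\cd_kX$. If $\ell(X)<\aleph_\omega$, then equality holds outside
finitely many characteristics. We also recover the classical bound
\begin{equation}\label{E:Bound}
\ell(X)\le\aleph_n\quad\Longrightarrow\quad\cd_kX\le n.
\end{equation}

For fields~$k$ and~$k'$, denote by $\crit(k;k')$ the least value of~$\ell(X)$
for a locally profinite set~$X$ with $\cd_kX\neq\cd_{k'}X$, and put
$\crit(k;k')=\infty$ if there is no such~$X$.

\begin{corollary}\label{C:Crit}
If~$k$ and~$k'$ have the same characteristic, then $\crit(k;k')=\infty$.
Otherwise $\crit(k;k')=\aleph_{m-1}$, where~$m$ is the least number of vertices
of a complex~$\Gamma$ with $\lambda_k(\Gamma)\neq\lambda_{k'}(\Gamma)$. This
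number exists and is at least~$6$.
\end{corollary}

\begin{proof}
Suppose that~$k$ has prime characteristic~$p$ and~$k'$ does not. Triangulate the
space obtained by attaching a disk to a circle along a map of degree~$p$. The
resulting complex has Leray number~$3$ over~$k$, and at most~$2$ over~$k'$.
So~$m$ exists, and $m\ge6$ by Lemma~\ref{L:Five}. The rest follows from
Theorem~\ref{T:Main}.
\end{proof}

Wiegand's question concerns arbitrary commutative regular rings, whose residue
fields may vary from point to point. Here is the answer.

\begin{theorem}\label{T:Aleph5}\hfill
\begin{enumerate}
\item Let~$R$ and~$R'$ be commutative regular rings with the same spectrum~$Z$.
If $W\subseteq Z$ is open and $\ell(W)\le\aleph_4$, then
$\pd_RI(W)=\pd_{R'}I(W)$. If~$Z$ has at most~$\aleph_4$ clopen sets, then~$R$
and~$R'$ have the same global dimension.
\item There are a Boolean space~$Z$, with~$\aleph_5$ clopen sets, and a point
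$z\in Z$, such that the following holds for every field~$k$. The maximal ideal
of $C(Z,k)$ at~$z$ has projective dimension~$3$ if~$k$ has characteristic~$2$,
and~$2$ otherwise. The global dimension of $C(Z,k)$ is~$4$ in the first case
and~$3$ in the second.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). We may assume that $W\neq\es$. Apply Section~\ref{S:Cubes} with $n=4$. By
Lemma~\ref{L:Five}, the two bounds in Lemma~\ref{L:MainTech} coincide and do not
depend on the ring. If~$Z$ is finite, both rings are semisimple. Otherwise the
global dimension of each is one more than the supremum of the projective
dimensions of its ideals (cf.~\cite{Au}). The second statement follows.

(2). Let~$\Gamma$ be the triangulation of the real projective plane on
$V=\set{0,\dots,5}$ with maximal faces
\[
012,\quad023,\quad034,\quad045,\quad015,\quad
124,\quad235,\quad134,\quad245,\quad135.
\]
The links of its triangles, edges, and vertices are spheres, with $h_k$ equal
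to~$0$, $1$, and~$2$, respectively. The link of the empty face is~$\Gamma$. It
satisfies $h_k(\Gamma)=3$ in characteristic~$2$, and it is acyclic over all
other fields. Hence $\lambda_k(\Gamma)$ is~$3$ in characteristic~$2$, and~$2$
otherwise.

Let $Z=W_\Gamma\cup\set{z}$ be the one-point compactification of~$W_\Gamma$. It
has~$\aleph_5$ clopen sets. Put $R=C(Z,k)$. By~\eqref{E:cd} and
Theorem~\ref{T:Real}, the maximal ideal~$I(W_\Gamma)$ has projective
dimension~$\lambda_k(\Gamma)$. Thus the simple module~$R_z$ has projective
dimension $\lambda_k(\Gamma)+1\ge3$.

Let $x\in W_\Gamma$, and put $\sigma=V-\dom x$. Consider the complex
$\bigoplus_{S\subseteq\sigma}I(\up x\cap U_S)[S]$, with the simplicial boundary.
Its terms are projective. Its stalk at $y\in\up x$ is
$k\otimes C(\Pow(\dom y-\dom x))$, which is acyclic unless $y=x$, and its other
stalks are zero. So it is a resolution of~$R_x$, and
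$\pd R_x\le\card\sigma\le3$.

Finally, put $G_t=\setm{x\in W_\Gamma}{\card(V-\dom x)\le t}$ for
$-1\le t\le3$, and $G_4=Z$. These sets are open and each $G_t-G_{t-1}$ is
discrete, so each $I(G_t)/I(G_{t-1})$ is semisimple. Therefore every module~$M$
has a finite filtration, by the submodules $I(G_t)M$, with semisimple quotients.
It follows that the global dimension of~$R$ is the largest projective dimension
of a simple module, namely $\lambda_k(\Gamma)+1$.
\end{proof}

In~(2), the Boolean ring of idempotents of $C(Z,\QQ)$ is $C(Z,\FF_2)$, and it is
generated by~$1$ together with the idempotents of the given ideal. So the answer
to Wiegand's question remains negative if one uses only the Boolean ring
generated by the idempotents of the ideal.

\section{Extension to cup products}\label{S:Cup}

The construction of Section~\ref{S:Cond} also retains multiplicative
information. In this section, cohomology has its usual grading.

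Let~$K$ be a simplicial complex on~$V$, and let $(O_v)_{v\in V}$ be an open
cover of a space~$X$ such that $\bigcap_{v\in p}O_v=\es$ for all $p\notin K$.
Regarding simplicial cochains as constant \v Cech cochains, we obtain a
\emph{canonical map} $H^*(K;A)\to H^*(X;A)$, for every abelian group~$A$. It is
compatible with pulling back the cover along continuous maps, and it is a ring
homomorphism if~$A$ is a ring (cf. \cite[Chapter~II]{Go}).

Suppose that $c\colon V\to\set{0,\dots,n}$ is one-to-one on every face of~$K$.
The set $\setm{x\in Z(c)}{\dom x\in K}$ is closed in~$Z(c)$, so
\[
X_K=\setm{x\in Z(c)}{\es\neq\dom x\in K}
\]
is a locally profinite set. Its weight and its cardinality are at
most~$\aleph_n$. We cover it by the sets $O_v=X_K\cap U_{\set v}$.

\begin{theorem}\label{T:Retract}
The canonical map $H^*(K;A)\to H^*(X_K;A)$ is one-to-one for every abelian
group~$A$. If~$A$ is a finite ring, then it has a left inverse that is a
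homomorphism of graded rings.
\end{theorem}

\begin{proof}
For a nonempty face~$p$ of~$K$, the set $O_p=X_K\cap U_p$ is a disjoint union of
compact open sets. By Leray's theorem, the \v Cech complex of our cover computes
$H^*(X_K;A)$.

By Lemma~\ref{L:Free}, finitely many maps~$\Phi$ always have a common free
function. Hence there is an ultrafilter, on the set of all total functions
in~$Z(c)$, that contains for each~$\Phi$ the set of all functions free
for~$\Phi$. Let~$A^*$ be the corresponding ultrapower of~$A$. For a locally
constant map $f\colon O_p\to A$, denote by $\varepsilon_p(f)\in A^*$ the class
of the map $g\mapsto f(g\res p)$.

For each~$u$ with domain~$p$, choose a finite set $F=\Phi(u)$ such that~$f$ is
constant on the intersection of~$X_K$ with the neighborhood~\eqref{E:Nbhd}. Put
$\Phi(u)=\es$ for all other~$u$. Let $p\subseteq q\in K$. As~$c$ is one-to-one
on~$q$, every~$g$ free for~$\Phi$ satisfies $f(g\res q)=f(g\res p)$. Thus
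\[
\varepsilon_q(f\res O_q)=\varepsilon_p(f).
\]
Therefore the maps~$\varepsilon_p$ define a morphism from the \v Cech complex to
the simplicial cochain complex $C^*(K;A^*)$. This morphism preserves cup
products if~$A$ is a ring. On constant cochains, it is induced by the diagonal
map $A\to A^*$. As~$K$ is finite, $H^*(K;A^*)$ is the ultrapower of $H^*(K;A)$,
so the composite $H^*(K;A)\to H^*(X_K;A)\to H^*(K;A^*)$ is one-to-one. If~$A$ is
finite, then $A^*=A$ and the composite is the identity.
\end{proof}

The barycentric subdivision of any finite complex of dimension~$n$ has a map~$c$
as above: send the barycenter of each face to the dimension of that face. So the
cohomology ring of every finite $n$-dimensional complex embeds into that of a
locally profinite set of weight at most~$\aleph_n$.

\begin{corollary}\label{C:Aoki}
Let $n\ge1$. The least weight, and also the least cardinality, of a locally
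profinite set~$X$ is~$\aleph_n$ under each of the following requirements.
\begin{enumerate}
\item There is $\eta\in H^1(X;\FF_2)$ with $\eta^n\neq0$.
\item There are classes $\eta_i\in H^{d_i}(X;k)$ with
$\eta_1\cdots\eta_r\neq0$, where the field~$k$ and the positive integers~$d_i$,
of sum~$n$, are given.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:Retract} to the barycentric subdivision of a triangulation
of real projective $n$-space in case~(1), and of
$S^{d_1}\times\dots\times S^{d_r}$ in case~(2). If the weight or the cardinality
of~$X$ is less than~$\aleph_n$, then $\ell(X)\le\aleph_{n-1}$, so $H^n(X;k)=0$
by~\eqref{E:Bound}.
\end{proof}

We denote by~$\alpha\kappa$ the one-point compactification of a discrete
set~$\kappa$. The examples in~\cite{Ao} are products of spaces of the following
kind.

\begin{theorem}\label{T:Planks}
Let $\kappa_0\le\dots\le\kappa_n$ be infinite cardinals, and put
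\[
X=(\alpha\kappa_0\times\dots\times\alpha\kappa_n)-\set{(\infty,\dots,\infty)}.
\]
Let~$k$ be a field and let $d\ge1$. Then $H^d(X;k)\neq0$ if and only if $d\le n$
and $\kappa_{n-d+j}\ge\aleph_j$ for all $j=1,\dots,d$.
\end{theorem}

\begin{proof}
The sets $G_i=\setm{x\in X}{x_i\neq\infty}$ cover~$X$, and all their
intersections are disjoint unions of compact open sets. So $H^d(X;k)=0$ for
$d>n$. Assume that $d\le n$, and put $m=n-d$.

Suppose that $\kappa_{m+j}\le\aleph_{j-1}$ for some $j\in\set{1,\dots,d}$. Put
$G=G_0\cup\dots\cup G_{m+j}$, so that $\ell(G)\le\aleph_{j-1}$. The cover
$(G,G_{m+j+1},\dots,G_n)$ has $d-j+1$ members. Each intersection of members is a
disjoint union of spaces~$G'$ with $\ell(G')\le\aleph_{j-1}$, so
by~\eqref{E:Bound} it has no cohomology in degrees~$\ge j$. In the \v Cech
spectral sequence of the cover, $E_1^{s,t}$ thus vanishes unless $s\le d-j$ and
$t\le j-1$. Hence $H^d(X;k)=0$.

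Conversely, suppose that $\kappa_{m+j}\ge\aleph_j$ for all $j=1,\dots,d$. Put
$Z_0=\prod_{i\le m}\alpha\kappa_i$ and $Z_j=\alpha\kappa_{m+j}$ for
$1\le j\le d$. Denote the base point of each of these spaces by~$\infty$. We
split $Z_j-\set{\infty}$ into disjoint open sets~$D_j^+$ and~$D_j^-$, and choose
maps $\varphi_j^\pm\colon\omega_j\to D_j^\pm$ that extend continuously
to~$\alpha\omega_j$ by $\infty\mapsto\infty$. For $j\ge1$, take two sets of
cardinality~$\kappa_{m+j}$ and any one-to-one maps. For $j=0$, put
\[
\varphi_0^+(a)=(2a,\dots,2a)\quad\text{and}\quad
\varphi_0^-(a)=(2a+1,\dots,2a+1),
\]
and let~$D_0^+$ be the range of~$\varphi_0^+$. Its complement~$D_0^-$ is open,
because $D_0^+\cup\set{\infty}$ is compact.

Let~$K$ be the complex on $\set{0,\dots,d}\times\set{+,-}$ whose faces are the
sets on which the first projection~$c$ is one-to-one. It is a $d$-sphere. Write
the points of~$X$ as $(x_0,\dots,x_d)$ with $x_j\in Z_j$. The open sets
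$\setm{x\in X}{x_j\in D_j^\pm}$ cover~$X$, and they define a canonical map
$H^d(K;k)\to H^d(X;k)$.

Define $\iota\colon X_K\to X$ by putting $\iota(u)_j=\varphi_j^\pm(u(j,\pm))$ if
$(j,\pm)\in\dom u$, and $\iota(u)_j=\infty$ if $j\notin c(\dom u)$. This map is
continuous, and it pulls our cover back to the cover~$(O_v)$ of~$X_K$. By
Theorem~\ref{T:Retract}, the composite
\[
k\cong H^d(K;k)\longrightarrow H^d(X;k)\longrightarrow H^d(X_K;k)
\]
is one-to-one. Therefore $H^d(X;k)\neq0$.
\end{proof}

We do not know whether there is a locally profinite set~$X$ with $\cd_\QQ X$
finite and $\cd_{\FF_2}X$ infinite. By Theorem~\ref{T:Main}, this is a question
about finite objects: such a space exists if and only if~$\lambda_{\FF_2}$ is
unbounded on some set of finite complexes on which~$\lambda_\QQ$ is bounded.

\end{document}
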